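# An absolute bound of order d²/r for equi-isoclinic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an equi-isoclinic family of $r$-dimensional subspaces has at most $d(d-r+2)/(2r)$ members in $\mathbb R^d$, and at most $d(d-r+1)/r$ members in $\mathbb C^d$. This improves the bounds of Lemmens–Seidel and Iverson–O. by a factor of order $r$. In particular, the maximum number of equi-isoclinic planes in $\mathbb R^d$ is $(\frac14+o(1))d^2$, and in $\mathbb R^{2m}$ it is exactly $m^2$ whenever $\mathbb C^m$ contains $m^2$ equiangular lines. The bound follows from an inequality for arbitrary pairwise isoclinic families, which is sharp for infinitely many $r$. We also construct equi-isoclinic families with $d/r$ bounded whose size exceeds any prescribed power of $\log r$.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$. Two $r$-dimensional subspaces of $\mathbb F^d$, with orthogonal projections $P$ and $Q$, are *isoclinic* with parameter $\alpha\in[0,1]$ if $PQP=\alpha^2P$. Equivalently, all their principal angles equal $\arccos\alpha$. A family is *equi-isoclinic* if every two of its members are isoclinic with the same parameter $\alpha<1$. Let $v_{\mathbb F}(r,d)$ be the maximum size of such a family.

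Throughout, $\delta=\dim_{\mathbb R}\mathbb F$ and $m=d/r$. The ratio $m$ need not be an integer.

### 1.1. Previous results

Let $h(k)=k+\delta\binom k2$ be the real dimension of the space of Hermitian $k\times k$ matrices over $\mathbb F$. Gerzon's bound for equiangular lines is $v_{\mathbb F}(1,d)\le h(d)$. Lemmens and Seidel [14] extended it to
$$v_{\mathbb F}(r,d)\le h(d)-h(r)+1;$$
see [10, 11] for the complex case. The best general upper bound known to me is due to Iverson and O. [13]. They showed that an equi-isoclinic family of size $n\ge3$ satisfies
$$n\le h(d)-3h(r)+3. \tag{1}$$
For fixed $r$, both bounds have the same leading term as Gerzon's.

In the other direction, $v_{\mathbb F}(r,kr)\ge v_{\mathbb F}(1,k)$ by [14]. Together with de Caen's equiangular lines [7], this gives
$$\Omega(d^2/r^2)\le v_{\mathbb F}(r,d)\le O(d^2).$$
Balla and Sudakov [2] asked for the correct dependence on $r$.

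The case $d=2r$ is solved: $v_{\mathbb F}(r,2r)=\rho_{\mathbb F}(r)+2$, where $\rho_{\mathbb F}(r)=O(\log r)$ is the Radon–Hurwitz number [10, 11, 14]. For fixed $m>2$, the bound (1) has order $r^2$, while the earlier constructions known to me have size $O(\log r)$. Planes in small dimensions were studied by Et-Taoui [8].

### 1.2. New results

Define
$$N_{\mathbb F}(r,d)=m+\delta r\,\frac{m(m-1)}2=1+\frac{(m-1)(\delta d+2)}2 .$$

**Theorem 1.** *For all $1\le r\le d$ we have $v_{\mathbb F}(r,d)\le N_{\mathbb F}(r,d)$. That is,*
$$v_{\mathbb R}(r,d)\le\frac{d(d-r+2)}{2r},\qquad v_{\mathbb C}(r,d)\le\frac{d(d-r+1)}{r}.$$
*Moreover, let $P_1,\dots,P_n$ be the projections of an equi-isoclinic family with parameter $\alpha$, where $n\ge2$.*

*(a) If $d>2r$, then $n=N_{\mathbb F}(r,d)$ if and only if both $\sum_i\|P_ix\|^2$ and $\sum_i\|P_ix\|^4$ are constant on the unit sphere. In that case $\alpha^2=\delta r/(\delta d+2)$.*

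*(b) If $\alpha>0$, then also*
$$n\le 1+\frac{\delta r+2}{2}\Big(m+\frac{m-2}{\alpha^2}\Big).$$

For $r=1$ the main inequality is Gerzon's bound. For $r\ge2$ and $d\ge2r$ it is strictly smaller than (1), except at $(\mathbb F,r,d)=(\mathbb R,2,4)$, where both are attained. To see this, note that the difference of the two bounds is strictly increasing in $d$. At $d=2r$ it equals $(r-1)(r-2)/2$ over $\mathbb R$ and $(r-1)^2$ over $\mathbb C$.

| Quantity | Bound (1) | Theorem 1 |
|---|---|---|
| $v_{\mathbb R}(2,2m)$ | $2m^2+m-6$ | $m^2$ |
| $v_{\mathbb C}(2,6)$ | $27$ | $15$ |
| $v_{\mathbb R}(4,12)$ | $51$ | $15$ |
| $v_{\mathbb C}(r,mr)$ | $(m^2-3)r^2+3$ | $m(m-1)r+m$ |

**Corollary 2.**

*(a) $v_{\mathbb R}(2,d)=(\frac14+o(1))d^2$ as $d\to\infty$.*

*(b) If $\mathbb C^m$ contains $m^2$ equiangular lines, then $v_{\mathbb R}(2,2m)=m^2$.*

*(c) $v_{\mathbb C}(2,6)=v_{\mathbb R}(4,12)=15$.*

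Zauner's conjecture asserts that the hypothesis of (b) holds for every $m$. As reported in [18], exact examples are known for all $m\le57$, and a recent preprint of Radchenko and Wheeler proves existence for every $m$. Granting that result, $v_{\mathbb R}(2,2m)=m^2$ for all $m$. Nothing else in this paper depends on it.

Theorem 1 is deduced from an inequality that does not require equal angles.

**Theorem 3.** *Let $P_1,\dots,P_n$ be the projections onto pairwise isoclinic $r$-dimensional subspaces of $\mathbb F^d$, where the parameter may depend on the pair. Put*
$$A=\frac1n\sum_iP_i,\qquad X_i=P_i-A,\qquad G=\big[\operatorname{tr}(X_iX_j)\big]_{i,j=1}^n .$$
*Then*
$$(\operatorname{tr}G)^2\le\big(N_{\mathbb F}(r,d)-1\big)\operatorname{tr}(G^2). \tag{2}$$

This also bounds the number of *mutually unbiased measurements* in the sense of [9, 17]. A system of $k$ such measurements with $m\ge2$ outcomes consists of orthogonal projections $P_{ia}$ on $\mathbb F^d$, for $1\le i\le k$ and $1\le a\le m$, all of rank $r=d/m$, such that
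$$\sum_aP_{ia}=I,\qquad P_{ia}P_{jb}P_{ia}=\tfrac1mP_{ia}\quad(i\ne j).$$
Over $\mathbb C$, linear independence gives only $k\le(d^2-1)/(m-1)$.

**Theorem 4.** *For any number of outcomes, $\mathbb F^d$ admits at most $\delta d/2+1$ mutually unbiased measurements. If $r\ge2$ is a power of $2$ and $d=r^\ell$ with $\ell\ge2$, then $\mathbb C^d$ admits $d+1$ of them with projections of rank $r$. These systems attain equality in (2), with $G\ne0$.*

Finally, we give new lower bounds.

**Theorem 5.**

*(a) If $q\ge2$ is a power of $2$, $t\ge2$ and $d=q^{2^{t-1}}$, then $v_{\mathbb C}(d/q,\,d)\ge q^t+1$.*

*(b) If $p$ is prime and $\ell>p$, then $v_{\mathbb C}(p^{\ell-2},p^\ell)\ge\binom{\ell-1}{p-1}$.*

*The same bounds hold over $\mathbb R$ after doubling both dimensions.*

Taking $t=3$ in (a) gives $v_{\mathbb C}(r,d)>r^{1/3}(d/r)^2$ at $(r,d)=(q^3,q^4)$. So the classical lower bound of order $d^2/r^2$ can fall short by a power of $r$.

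For a fixed ratio, (a) gives $v_{\mathbb C}(r,4r)=\Omega(\log^2r)$ and (b) gives $v_{\mathbb C}(r,p^2r)=\Omega_p(\log^{p-1}r)$, each along an infinite sequence of $r$. Thus the logarithmic growth at $d=2r$ does not extend to all fixed ratios.

### 1.3. Sources of the ideas

Lemma 8 below is the quartic Sidelnikov–Welch inequality, whose version for subspaces appears in Bachoc and Ehler [1]. We apply it to the centred projections $X_i$. The new steps are Lemmas 6 and 7, which allow $\sum_iP_i$ to be arbitrary rather than a multiple of the identity.

The extremal families in Theorem 1(a) are tight $2$-fusion frames in the sense of [1]. For real planes, Misawa [15] proved a lower bound on the size of an equi-chordal tight $2$-fusion frame, attained exactly in the equi-isoclinic case. His result overlaps with the "if" direction of Theorem 1(a), but it assumes tightness and does not bound $v_{\mathbb R}(2,d)$.

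The constructions use the standard passage from isotropic subspaces to eigenspaces of Pauli operators [3, 4]. The finite geometries used for Theorems 4 and 5(a) are known; see Shult and Thas [16] and Cooperstein [6]. We prove the properties of them that we need.

## 2. Proof of Theorem 3

### 2.1. Reductions and notation

Regard $\mathbb C^d$ as $\mathbb R^{2d}$, as in [12]. This preserves orthogonal projections and the relations among them. It doubles $r$, $d$ and $G$, and $N_{\mathbb R}(2r,2d)=N_{\mathbb C}(r,d)$. So we may assume $\mathbb F=\mathbb R$.

If all the subspaces coincide, then $G=0$ and (2) holds. Two isoclinic subspaces with a common nonzero vector have parameter $1$ and therefore coincide. So we may assume that the span of the subspaces has dimension at least $2r$.

The function $N_{\mathbb R}(r,d)$ is strictly increasing in $d$ for $d\ge r$, so we may replace the ambient space by this span. From now on,
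$$d\ge2r\quad\text{and}\quad A\text{ is positive definite}.$$

Write $\mathbb E$ for the average over an index in $\{1,\dots,n\}$. Double averages run over all $n^2$ ordered pairs. Let $\mathcal S$ be the real span of $P_1,\dots,P_n$. By isoclinism and linearity,
$$P_iMP_i=\frac{\operatorname{tr}(P_iM)}r\,P_i\qquad(M\in\mathcal S). \tag{3}$$
In particular, $P_iAP_i=\theta_iP_i$, where $\theta_i=\operatorname{tr}(P_iA)/r>0$. Define
$$
\begin{aligned}
u&=\mathbb E_i\operatorname{tr}(X_i^2)=r-\operatorname{tr}(A^2)=\frac{\operatorname{tr}G}{n},\\
s&=\mathbb E_{i,j}\big(\operatorname{tr}(X_iX_j)\big)^2=\frac{\operatorname{tr}(G^2)}{n^2},\\
\Gamma&=\frac1r\big(\operatorname{tr}(A^2)\big)^2-\operatorname{tr}(A^4).
\end{aligned}
$$
We must show that $u^2\le\frac{(d-r)(d+2)}{2r}\,s$.

### 2.2. A fourth-moment identity

**Lemma 6.** $\displaystyle \mathbb E_{i,j}\operatorname{tr}(X_iX_jX_iX_j)=\frac sr-\Gamma$.

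*Proof.* For symmetric matrices $M,M'$ put
$$\beta(M,M')=\operatorname{tr}(MM'MM')-\frac1r\big(\operatorname{tr}(MM')\big)^2 .$$
This function is symmetric in its two arguments and is a quadratic form in each. By (3), $\beta(P_i,M)=0$ for all $M\in\mathcal S$.

Every quadratic form $f$ satisfies $\mathbb E_if(P_i-A)=\mathbb E_if(P_i)-f(A)$, because $A=\mathbb E_iP_i$. Hence
$$\mathbb E_i\,\beta(X_i,M)=-\beta(A,M)\qquad(M\in\mathcal S).$$
Apply this first with $M=X_j$ and then with $M=A$. We obtain
$$\mathbb E_{i,j}\,\beta(X_i,X_j)=-\mathbb E_j\,\beta(A,X_j)=\beta(A,A)=-\Gamma,$$
which is the claim. ∎

### 2.3. A lower bound for Γ

For a general positive definite matrix $A$, the quantity $\Gamma$ can be negative. The next lemma uses the fact that $A$ compresses to a scalar on every subspace of the family.

**Lemma 7.** *Put $D=d+(d-2r)\,\mathbb E_i[1/\theta_i]$. Then*
$$\Gamma\ge\frac{u^2}{D}\qquad\text{and}\qquad D\le d+(d-2r)\frac dr=\frac{d(d-r)}r .$$

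*Proof.* We have $\mathbb E_i\theta_i=\operatorname{tr}(A^2)/r$ and $\mathbb E_i\operatorname{tr}(P_iA^3)=\operatorname{tr}(A^4)$. Therefore
$$\Gamma=\mathbb E_i\gamma_i,\qquad\text{where}\quad\gamma_i=\theta_i\operatorname{tr}(A^2)-\operatorname{tr}(P_iA^3).$$

Fix $i$. With respect to $\mathbb R^d=\operatorname{im}P_i\oplus\ker P_i$, write
$$A=\begin{pmatrix}\theta_iI_r&B^{\mathsf T}\\B&C\end{pmatrix}.$$
Here $C$ is positive definite, and $\operatorname{tr}C=r(1-\theta_i)$ because $\operatorname{tr}A=r$. Block multiplication gives
$$
\begin{aligned}
\operatorname{tr}(A^2)&=r\theta_i^2+2\operatorname{tr}(B^{\mathsf T}B)+\operatorname{tr}(C^2),\\
\operatorname{tr}(P_iA^3)&=r\theta_i^3+2\theta_i\operatorname{tr}(B^{\mathsf T}B)+\operatorname{tr}(B^{\mathsf T}CB).
\end{aligned}
$$
Set $Y=C^{-1/2}B$, a $(d-r)\times r$ matrix, and $H_i=\theta_iI_{d-r}-YY^{\mathsf T}$. Then
$$\gamma_i=\theta_i\operatorname{tr}(C^2)-\operatorname{tr}(B^{\mathsf T}CB)=\operatorname{tr}(CH_iC). \tag{4}$$

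The Schur complement
$$S=\theta_iI_r-B^{\mathsf T}C^{-1}B=\theta_iI_r-Y^{\mathsf T}Y$$
is positive definite, and $S^{-1}$ is the upper left block of $A^{-1}$. Since $d-r\ge r$, the eigenvalues of $H_i$ are those of $S$ together with $d-2r$ copies of $\theta_i$. Thus $H_i$ is positive definite and
$$\operatorname{tr}(H_i^{-1})=\operatorname{tr}(P_iA^{-1})+\frac{d-2r}{\theta_i}.$$
Now $\mathbb E_i\operatorname{tr}(P_iA^{-1})=\operatorname{tr}(AA^{-1})=d$, so
$$\mathbb E_i\operatorname{tr}(H_i^{-1})=D. \tag{5}$$

Apply the Cauchy–Schwarz inequality for the Frobenius inner product to $H_i^{1/2}C$ and $H_i^{-1/2}$. By (4),
$$r(1-\theta_i)=\operatorname{tr}C\le\gamma_i^{1/2}\big(\operatorname{tr}(H_i^{-1})\big)^{1/2}.$$
The left side has average $u$. A second application of Cauchy–Schwarz, now over $i$, together with (5), gives $u^2\le\Gamma D$.

Finally, $S\preceq\theta_iI_r$ implies
$$\frac r{\theta_i}\le\operatorname{tr}(S^{-1})=\operatorname{tr}(P_iA^{-1}).$$
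Averaging gives $\mathbb E_i[1/\theta_i]\le d/r$, which proves the bound on $D$. ∎

### 2.4. The quartic inequality

**Lemma 8.** *We have*
$$s+2\,\mathbb E_{i,j}\operatorname{tr}(X_iX_jX_iX_j)\ge\frac{4u^2}{d(d+2)} .$$
*Equality holds if and only if $\mathbb E_i(x^{\mathsf T}X_ix)^2$ is a constant multiple of $\|x\|^4$.*

*Proof.* For a symmetric matrix $M$, define
$$T(M)_{abce}=M_{ab}M_{ce}+M_{ac}M_{be}+M_{ae}M_{bc}.$$
This is the unique symmetric $4$-tensor whose associated quartic form is $3(x^{\mathsf T}Mx)^2$. In the entrywise inner product, expanding the nine terms gives
$$\langle T(M),T(M')\rangle=3\big(\operatorname{tr}(MM')\big)^2+6\operatorname{tr}(MM'MM').$$
Put $\overline T=\mathbb E_iT(X_i)$. Since $\operatorname{tr}X_i=0$, we get
$$\langle\overline T,T(I)\rangle=6u,\qquad\|T(I)\|^2=3d(d+2),$$
$$\|\overline T\|^2=3s+6\,\mathbb E_{i,j}\operatorname{tr}(X_iX_jX_iX_j).$$
The lemma is the Cauchy–Schwarz inequality for $\overline T$ and $T(I)$, with its equality case. ∎

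### 2.5. Conclusion

Lemmas 6 and 8 give the first inequality below, and Lemma 7 gives the other two:
$$
\begin{aligned}
\frac{r+2}r\,s
&\ge2\Gamma+\frac{4u^2}{d(d+2)}\\
&\ge\frac{2u^2}D+\frac{4u^2}{d(d+2)}\\
&\ge\frac{2ru^2}{d(d-r)}+\frac{4u^2}{d(d+2)}
=\frac{2(r+2)\,u^2}{(d-r)(d+2)}.
\end{aligned}
\tag{6}
$$
Hence
$$u^2\le\frac{(d-r)(d+2)}{2r}\,s=\big(N_{\mathbb R}(r,d)-1\big)s,$$
which is (2). ∎

## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Every assertion is preserved by regarding $\mathbb C^d$ as $\mathbb R^{2d}$, so assume $\mathbb F=\mathbb R$. Since $N_{\mathbb R}(r,d)\ge1$, we may assume $n\ge2$.

Let $J$ be the $n\times n$ all-ones matrix. The Gram matrix of the $P_i$ is $r(1-\alpha^2)I+r\alpha^2J$. Centring gives
$$G=r(1-\alpha^2)\big(I-\tfrac1nJ\big).$$
This is a positive multiple of a projection of rank $n-1$. Hence $u>0$ and
$$\frac{u^2}s=\frac{(\operatorname{tr}G)^2}{\operatorname{tr}(G^2)}=n-1. \tag{7}$$
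Theorem 3 now gives $n\le N_{\mathbb R}(r,d)$. For the remaining parts, note that all the $\theta_i$ equal
$$\theta=\frac{1+(n-1)\alpha^2}n\ge\alpha^2 .$$

(a) Suppose that $d>2r$ and $n=N_{\mathbb R}(r,d)$. The subspaces span $\mathbb R^d$, since $N_{\mathbb R}(r,d)$ is strictly increasing in $d$. By (7), equality holds throughout (6). Equality in the third inequality forces $\theta=1/m$, because $d-2r>0$. Therefore
$$\operatorname{tr}\big((A-I/m)^2\big)=r(\theta-1/m)=0.$$
So $A=I/m$, which says exactly that $\sum_i\|P_ix\|^2$ is constant on the unit sphere.

It remains to decide when equality holds under the assumption $A=I/m$. In that case
$$u=\frac{r(m-1)}m,\qquad\Gamma=\frac{r(m-1)}{m^3},\qquad D=rm(m-1),$$
so the second and third inequalities in (6) are equalities. By Lemma 8, the first is an equality if and only if
$$\mathbb E_i(x^{\mathsf T}X_ix)^2=\mathbb E_i\|P_ix\|^4-\frac{\|x\|^4}{m^2}$$
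is constant on the unit sphere. This proves both directions of the characterization.

In the equality case,
$$(n-1)\alpha^2=\frac nm-1=\frac{d-r}2\qquad\text{and}\qquad n-1=\frac{(d-r)(d+2)}{2r},$$
so $\alpha^2=r/(d+2)$.

(b) The claimed bound increases with $d$, so we may assume that the subspaces span $\mathbb R^d$. The first two inequalities in (6) give $\frac{r+2}rs\ge2u^2/D$. By (7),
$$n-1\le\frac{r+2}{2r}D=\frac{r+2}2\Big(m+\frac{m-2}\theta\Big).$$
Now use $m\ge2$ and $\theta\ge\alpha^2$. ∎

**Proof of Corollary 2.** All the upper bounds are instances of Theorem 1.

For the lower bounds, restriction of scalars preserves the relation $PQP=\alpha^2P$ (see [12]). Thus equiangular lines in $\mathbb C^k$ are equi-isoclinic planes in $\mathbb R^{2k}$. This proves (b).

For every prime power $q$, Singer difference sets give $q^2+q+1$ equiangular lines in $\mathbb C^{q+1}$ [19]. Take the largest prime $q\le d/2-1$. By the prime number theorem $q\sim d/2$, which proves (a).

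Cohn, Kumar and Minton [5] proved that the quaternionic space $\mathbb H^3$ contains $15$ equiangular lines. Restricting scalars to $\mathbb C$ and to $\mathbb R$ proves (c). ∎

## 4. Proofs of Theorems 4 and 5

All our constructions use the following lemma, which follows the method of [3, 4].

**Lemma 9.** *Let $V$ be a $2\ell$-dimensional vector space over $\mathrm{GF}(q)$ with a nondegenerate alternating form $\omega$. Let $L_1,\dots,L_k$ be subspaces of dimension $e\ge1$ such that*
$$L_i\subseteq L_i^\perp,\qquad L_j\cap L_i^\perp=\{0\}\quad(i\ne j).$$
*Then $\mathbb C^{q^\ell}$ admits $k$ mutually unbiased measurements with $q^e$ outcomes. In particular, $v_{\mathbb C}(q^{\ell-e},q^\ell)\ge k$.*

*Proof.* Write $q^\ell=p^f$ with $p$ prime. Composing $\omega$ with the trace to $\mathrm{GF}(p)$ gives a nondegenerate alternating form over $\mathrm{GF}(p)$. It does not change the orthogonal complement of any $\mathrm{GF}(q)$-subspace. So we may assume
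$$V=\mathrm{GF}(p)^f\times\mathrm{GF}(p)^f,\qquad\omega\big((a,b),(a',b')\big)=b\cdot a'-a\cdot b'. \tag{8}$$

Let $\zeta$ be a primitive complex $p$-th root of unity. On the space with orthonormal basis $\{\mathbf e_x:x\in\mathrm{GF}(p)^f\}$, define unitaries by
$$W(a,b)\,\mathbf e_x=\zeta^{b\cdot x}\,\mathbf e_{x+a}.$$
Direct computation shows that $W(v)W(w)$ is a scalar multiple of $W(v+w)$, that $\operatorname{tr}W(v)=0$ for $v\ne0$, and that
$$W(v)W(w)=\zeta^{\omega(v,w)}W(w)W(v). \tag{9}$$

Choose a $\mathrm{GF}(p)$-basis of $L_i$. The corresponding operators commute, and we may rescale them to have order $p$. They then define a unitary representation $U_i$ of the additive group $L_i$, in which each $U_i(v)$ is a scalar multiple of $W(v)$. For each character $\chi$ of $L_i$, the projection onto the $\chi$-eigenspace is
$$P_{i\chi}=q^{-e}\sum_{v\in L_i}\overline{\chi(v)}\,U_i(v).$$
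These $q^e$ projections sum to $I$, and each has trace $q^{\ell-e}$.

If $w\notin L_i^\perp$, then by (9) the operator $W(w)$ maps each eigenspace of $U_i$ to a different one. Hence $P_{i\chi}W(w)P_{i\chi}=0$. For $j\ne i$, this applies to every nonzero $w\in L_j$. Expanding $P_{j\psi}$ therefore gives
$$P_{i\chi}P_{j\psi}P_{i\chi}=q^{-e}P_{i\chi}.$$
So the measurements are mutually unbiased. Choosing one projection from each gives an equi-isoclinic family of size $k$. ∎

**Proof of Theorem 4.** Consider $k$ mutually unbiased measurements with $m$ outcomes. The $km$ associated subspaces are pairwise isoclinic, with parameter $0$ within a measurement. The average of their projections is $I/m$, and
$$\operatorname{tr}(X_{ia}X_{jb})=
\begin{cases}
r(1-1/m),&i=j,\ a=b,\\
-r/m,&i=j,\ a\ne b,\\
0,&i\ne j.
\end{cases}$$
Thus $G$ is $r$ times a projection of rank $k(m-1)$, and (2) is equivalent to
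$$k(m-1)\le\frac{(m-1)(\delta d+2)}2 .$$
This proves the upper bound. It also shows that any system with $k=\delta d/2+1$ attains equality in (2).

For the construction, put $q=r$ and $K=\mathrm{GF}(q^\ell)$. Let $V$ be the quadratic extension of $K$, with conjugation $\bar x=x^{q^\ell}$. Let $\operatorname{Tr}:K\to\mathrm{GF}(q)$ be the trace, and let $K_0$ be its kernel. Since the characteristic is $2$,
$$\omega(x,y)=\operatorname{Tr}(x\bar y+\bar xy)$$
is an alternating form on $V$ over $\mathrm{GF}(q)$. It is nondegenerate because it equals the trace of $x\bar y$ from $V$ to $\mathrm{GF}(q)$.

For each of the $q^\ell+1$ elements $z\in V$ with $z\bar z=1$, put $L_z=zK_0$. This subspace has dimension $\ell-1$. For $a,a'\in K_0$,
$$\omega(za,z'a')=\operatorname{Tr}(caa'),\qquad\text{where }\eta=z/z'\text{ and }c=\eta+\bar\eta=\eta+\eta^{-1}.$$
If $z=z'$, then $c=0$. Hence $L_z\subseteq L_z^\perp$.

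Now let $z\ne z'$. Then $\eta\notin K$, since otherwise $\eta^2=\eta\bar\eta=1$ and so $\eta=1$. In particular $c\ne0$. The roots of $y^2+y=c^{-2}$ are $\eta/c$ and $\eta/c+1$, and neither lies in $K$. Hence the trace of $c^{-2}$ from $K$ to $\mathrm{GF}(2)$ is $1$. The same holds for $c^{-1}$, and so $\operatorname{Tr}(c^{-1})\ne0$.

Suppose $a\in K_0$ and $za\in L_{z'}^\perp$. Then $\operatorname{Tr}(caa')=0$ for all $a'\in K_0$, which forces $ca\in\mathrm{GF}(q)$. Consequently
$$0=\operatorname{Tr}(a)=ca\cdot\operatorname{Tr}(c^{-1}),$$
and so $a=0$. Thus $L_z\cap L_{z'}^\perp=\{0\}$. Lemma 9 with $e=\ell-1$ gives $q^\ell+1=d+1$ mutually unbiased measurements whose projections have rank $q=r$. ∎

**Proof of Theorem 5.** (a) Choose a spanning vector $x=(x_1,x_2)$ for each of the $q^t+1$ one-dimensional subspaces of $\mathrm{GF}(q^t)^2$. Define a square matrix indexed by these vectors by
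$$M_{xy}=\prod_{j=0}^{t-1}\big(x_1^{q^j}y_2^{q^j}+x_2^{q^j}y_1^{q^j}\big).$$
In characteristic $2$, this entry is the norm of $\det(x,y)$ from $\mathrm{GF}(q^t)$ to $\mathrm{GF}(q)$. So $M$ is a symmetric matrix over $\mathrm{GF}(q)$ with zero diagonal and nonzero off-diagonal entries. In particular, it defines an alternating form on $\mathrm{GF}(q)^{q^t+1}$.

Over $\mathrm{GF}(q^t)$, the matrix $M$ is an entrywise product of $t$ matrices of rank at most $2$. Hence $\operatorname{rank}M\le2^t$. Take the quotient by the radical of the form, and add hyperbolic planes if necessary. The result is a nondegenerate alternating space of dimension $2^t$ containing vectors $w_x$ with $\omega(w_x,w_y)=M_{xy}$. Apply Lemma 9 to the lines spanned by the $w_x$, with $e=1$ and $\ell=2^{t-1}$.

(b) Use the space (8) with $f=\ell$. For each $p$-element set $R\subseteq\{1,\dots,\ell\}$ containing $1$, let $a_R\in\mathrm{GF}(p)^\ell$ be its indicator vector, and put
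$$L_R=\operatorname{span}\{(a_R,0),(0,a_R)\}.$$
In these bases, the pairing between $L_R$ and $L_{R'}$ has matrix
$$|R\cap R'|\begin{pmatrix}0&-1\\1&0\end{pmatrix}\pmod p.$$
This matrix is zero when $R=R'$. It is invertible when $R\ne R'$, since then $1\le|R\cap R'|\le p-1$. There are $\binom{\ell-1}{p-1}$ such sets, and Lemma 9 applies with $q=p$ and $e=2$.

The real statements follow by restriction of scalars. ∎

## 5. What remains open

These results narrow the gap in the question of Balla and Sudakov but do not close it. For fixed large $r$ and $d\to\infty$, we now have
$$\Omega(d^2/r^2)\le v_{\mathbb F}(r,d)\le O(d^2/r).$$
For bounds $v_{\mathbb F}(r,d)=O(d^2/r^\kappa)$ that hold uniformly in $r$ and $d$, Theorems 1 and 5(a) show that the supremum of the admissible exponents $\kappa$ lies in $[1,5/3]$. For fixed $d/r\ge4$, our upper bound is linear in $r$ and our lower bounds are powers of $\log r$.

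By Theorem 4, the constant in (2) is optimal for infinitely many $r$ and arbitrarily large $d$. A bound of smaller order must therefore use the equality of the angles in a stronger way than through (7).
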